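\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\Ok}{\overline{\Omega}_k}
\newcommand{\OT}{\widehat{\Omega}_T}
\newcommand{\hP}{\widehat{\Phi}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title{An Elementary Proof of the Convergence of Combinatorial Ricci Flows to
Degenerated Circle Packings in Hyperbolic Background Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu, Lu, Tan, Zhong and Zhou proved that degenerated hyperbolic circle packings
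are parametrized by their total geodesic curvatures, and that the combinatorial
Ricci flow converges to them. We give a short, self-contained proof of both
results. It rests on one formula, which writes the total geodesic curvature of
an arc as an increasing function of its geodesic curvature and of a Euclidean
angle. The formula makes a comparison principle evident, and this principle
gives uniqueness, existence and convergence on all boundary strata at once. No
potential function, Jacobian or linear programming is needed.
\end{abstract}

\section{Introduction}

\subsection{Background}

Thurston \cite{Th} characterized the cone angles of circle packings on a
triangulated surface by a system of linear inequalities. Colin de Verdi\`ere
\cite{CdV} obtained such packings as critical points of a convex function, and
Chow--Luo \cite{CL} obtained them as limits of the combinatorial Ricci flow.
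Takatsu \cite{Ta} studied this flow when some of the inequalities become
equalities.

Nie \cite{Nie} proposed to prescribe total geodesic curvatures in place of cone
angles. Ba--Hu--Sun \cite{BHS} solved the resulting problem for hyperbolic
packings by circles, horocycles and hypercycles. Hu--Lu--Tan--Zhong--Zhou
\cite{HLTZZ} then allowed the hypercycles to degenerate to geodesics. Their
proof builds a strictly convex potential on each boundary stratum and finds the
image of its gradient by the feasible flow theorem, following
Bobenko--Springborn \cite{BS}. For the Ricci flow it uses an estimate for
gradient flows of convex functions, following \cite{Ta}.

There is also a non-variational tradition, to which our proof belongs. Perron's
method for circle packings is due to Beardon--Stephenson \cite{BeS}; see also
Bowers \cite{Bo}. It was applied to total geodesic curvatures by
Li--Hu--Qi--Sun \cite{LHQS} in spherical geometry and by Hu--Hu--Li--Qi
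\cite{HHLQ} in hyperbolic geometry. A maximum principle for ratios of geodesic
curvatures, modeled on that of He \cite{He}, was proved by Hu--Lei--Li--Yu
\cite{HLLY}. The papers \cite{HHLQ,HLLY} are the closest to ours in method.
Their theorems concern positive geodesic curvatures and do not cover the Ricci
flow, and they obtain monotonicity from formulas for partial derivatives.

In this paper we reprove the main results of \cite{HLTZZ} in full. The
statements are theirs, and our existence and uniqueness steps follow the
tradition just described. What we add is formula \eqref{eq:main}, from which
all the required monotonicity and limits can be read off, zero curvatures
included, and a barrier argument for the flow. No result of the papers above is
used in the proofs.

\subsection{Generalized hyperbolic circle packing and realization problem}

Fix a simple triangulation $G$ of a connected closed surface, with vertex set
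$V$ and face set $F$. For $I\subset V$, write $F_I$ for the set of faces that
meet $I$. We keep the notation of \cite{HLTZZ}:
\begin{gather*}
\Ok:=\R_{\ge0}^V,\qquad
\OT:=\Big\{\vec T\in\R_{\ge0}^V\ \Big|\ \sum_{v\in I}T_v<\pi|F_I|
\text{ for all non-empty } I\subset V\Big\},\\
\Omega_k:=\R_{>0}^V,\qquad \Omega_T:=\OT\cap\R_{>0}^V,\qquad
\partial\Omega_k:=\Ok\setminus\Omega_k,\qquad
\partial_0\Omega_T:=\OT\setminus\Omega_T .
\end{gather*}
The \emph{strata} $\partial^I\Omega_k\subset\Ok$ and
$\partial_0^I\Omega_T\subset\OT$ consist of the vectors whose zero coordinates
are exactly those indexed by $I$. Inequalities between vectors are meant
coordinatewise, and $\vec 1:=(1,\dots,1)$.

Each $\vec k\in\Ok$ determines a circle packed surface with nerve $G$, on which
the circle at $v$ has geodesic curvature $k_v$ (see Section \ref{sec:surf}). The
surface is \emph{degenerated} if $\vec k\in\partial\Omega_k$. Let $T_v(\vec k)$
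be the total geodesic curvature of the circle at $v$, and put
\[
\hP(\vec k):=\big(T_v(\vec k)\big)_{v\in V},\qquad \Phi:=\hP|_{\Omega_k}.
\]
The realization problem asks which vectors occur as $\hP(\vec k)$.

\begin{theorem}[{\cite[Theorem 1.1]{HLTZZ}}]\label{thm:real}
Every $\vec T^*\in\partial_0\Omega_T$ is the vector of total geodesic curvatures
of exactly one degenerated circle packed surface with nerve $G$.
\end{theorem}

This is a consequence of the following theorem.

\begin{theorem}[{\cite[Theorem 1.2]{HLTZZ}}]\label{thm:homeo}
The map $\hP$ is a homeomorphism from $\Ok$ onto $\OT$, and
$\hP(\partial^I\Omega_k)=\partial_0^I\Omega_T$ for every $I\subset V$.
\end{theorem}

The case $I=\varnothing$ says that $\Phi:\Omega_k\to\Omega_T$ is a
homeomorphism. This is the theorem of \cite{BHS}, which is therefore reproved
as well.

\subsection{Combinatorial Ricci flow}

Let $J\subset I\subset V$, possibly empty, and let
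$\vec T^*\in\partial_0^I\Omega_T$. The \emph{combinatorial Ricci flow} on
$\partial^J\Omega_k$ keeps $k_v=0$ for $v\in J$ and moves the other coordinates
by
\begin{equation}\label{eq:flow}
\frac{\dd k_v}{\dd t}=-\big(T_v(\vec k(t))-T_v^*\big)\,k_v,
\qquad v\in V\setminus J .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.4]{HLTZZ}}]\label{thm:flow}
For every initial value $\vec k(0)\in\partial^J\Omega_k$, the flow
\eqref{eq:flow} has a unique solution for all $t\ge0$, and
$\vec k(t)\to\hP^{-1}(\vec T^*)\in\partial^I\Omega_k$ as $t\to+\infty$.
\end{theorem}

Taking $J=\varnothing$ and $I\neq\varnothing$ gives the following.

\begin{corollary}[{\cite[Corollary 1.5]{HLTZZ}}]
If $\vec T^*\in\partial_0\Omega_T$ and $\vec k(0)\in\Omega_k$, then $\vec k(t)$
has no limit in $\Omega_k$, but converges in $\Ok$ to
$\hP^{-1}(\vec T^*)\in\partial\Omega_k$.
\end{corollary}

We prove Theorem \ref{thm:flow} by trapping the solution between two packings
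close to its limit. Trapping between sub- and supersolutions is a standard idea
for cooperative differential equations \cite{Sm}, and maximum principles for
combinatorial flows appear in \cite{CL,ZZ}.

\bigskip
\noindent\textbf{Organization.}
Section \ref{sec:surf} recalls the surfaces, treating the degenerated and
non-degenerated ones together. Section \ref{sec:homeo} states the key formula
and proves Theorems \ref{thm:real} and \ref{thm:homeo}. Section \ref{sec:flow}
proves Theorem \ref{thm:flow}. Appendix \ref{sec:app} contains the two short
computations in hyperbolic geometry that we need.

\section{The hyperbolic circle packed surfaces and their degenerations}
\label{sec:surf}

The definitions in this section are those of \cite[Sections 2 and 3]{HLTZZ}.

\subsection{Three-circle configuration}

A \emph{generalized circle} is a complete curve in $\HH$ of constant geodesic
curvature $k\ge0$. It is a circle if $k>1$, a horocycle if $k=1$, a hypercycle
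if $0<k<1$, and a geodesic if $k=0$. Its \emph{disk} is the open convex region
that it bounds. For a geodesic, one of the two half-planes is chosen as the
disk. Throughout, $\{i,j,l\}=\{1,2,3\}$.

\begin{definition}
A \emph{three-circle configuration} of curvature $(k_1,k_2,k_3)\in\R^3_{\ge0}$
consists of generalized circles $C_1,C_2,C_3$ of these curvatures, with disjoint
disks, such that each pair $C_i,C_j$ is tangent at a point $t_{ij}$. Here
$t_{ij}\in\HH$ if $k_i+k_j>0$. If $k_i=k_j=0$, then $C_i,C_j$ are distinct
geodesics with the common ideal endpoint $t_{ij}$.
\end{definition}

\begin{lemma}\label{lem:config}
Every triple in $\R^3_{\ge0}$ is the curvature of a three-circle configuration,
which is unique up to isometry.
\end{lemma}

The proof is in Appendix \ref{sec:app}. The \emph{generalized triangle} $\Delta$
of a configuration is the convex polygon cut out by the common normals at the
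points $t_{ij}$ and by the axes of those $C_i$ with $k_i<1$. A geodesic is its
own axis. The sides on the common normals are the \emph{edges} of $\Delta$. If
$k_i=k_j=0$, the edge reduces to the ideal point $t_{ij}$, and $\Delta$ has a
\emph{spike} there.

The arc $C_i\cap\Delta$ joins $t_{ij}$ to $t_{il}$. If $k_i>1$, it subtends an
interior angle of $\Delta$, so it is shorter than half of $C_i$. Its \emph{total
geodesic curvature} $T_i$ is the integral of $k_i$ along it. In particular
$T_i=0$ if $k_i=0$.

\subsection{Circle packed surface}

Given $\vec k\in\Ok$, take for each face $f=(uvw)$ the generalized triangle of
curvature $(k_u,k_v,k_w)$. Consider the two triangles adjacent to an edge $(uv)$
of $G$. If $k_u+k_v>0$, the tangent point divides the corresponding edge of each
triangle into two parts. Their lengths are the radii of the two circles, which
depend only on $k_u$ and $k_v$. We glue the two edges by the unique isometry
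matching these parts. If $k_u=k_v=0$, we only record the two spikes as a pair.

The result, which may be disconnected, is the \emph{circle packed surface} with
nerve $G$ and curvature $\vec k$. By Lemma \ref{lem:config} it is determined by
$\vec k$ up to isometry, so we identify it with $\vec k$. If $T_v^f(\vec k)$
denotes the total geodesic curvature of the arc at $v$ in the face $f$, then
\[
T_v(\vec k)=\sum_{f\ni v}T_v^f(\vec k).
\]

\section{Extended homeomorphism}\label{sec:homeo}

\subsection{Total geodesic curvatures for generalized triangles}

For $(k_1,k_2,k_3)\in\R^3_{\ge0}$, define $\alpha_i\in[0,\pi]$ by
\begin{equation}\label{eq:alpha}
\sin^2\frac{\alpha_i}{2}=\frac{1}{(1+k_j/k_i)(1+k_l/k_i)}\quad\text{if }k_i>0,
\qquad \alpha_i=0\quad\text{if }k_i=0 .
\end{equation}
If all $k_i$ are positive, this is the half-angle formula for the
\emph{Euclidean} triangle whose vertices are the centers of three mutually
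tangent circles of radii $1/k_i$. If only $k_3$ vanishes, then
$\sin^2(\alpha_1/2)+\sin^2(\alpha_2/2)=1$. If only $k_1$ is positive, then
$\alpha_1=\pi$. Hence
\begin{equation}\label{eq:sum}
\alpha_1+\alpha_2+\alpha_3=\pi\qquad\text{unless } k_1=k_2=k_3=0 .
\end{equation}

\begin{theorem}\label{thm:formula}
In every three-circle configuration,
\begin{equation}\label{eq:main}
T_i=\tau(k_i,\alpha_i),\qquad\text{where}\quad
\tau(k,\alpha):=\int_0^{\alpha}\frac{k\,\dd\varphi}{\sqrt{k^2+\tan^2(\varphi/2)}}
\end{equation}
for $k>0$, and $\tau(0,\alpha):=0$. Moreover, $T_i$ is a smooth function of
$(k_1,k_2,k_3)$ on the set $\{k_i>0\}$.
\end{theorem}

The proof is in Appendix \ref{sec:app}. For $0<\varphi<\pi$, the integrand in
\eqref{eq:main} increases strictly from $0$ to $1$ as $k$ goes from $0$ to
$+\infty$. This and bounded convergence give three facts, for $k>0$ and
$0<\alpha\le\pi$:
\begin{enumerate}
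\item[(a)] $0<\tau(k,\alpha)<\alpha$, and $\tau$ is strictly increasing in each
variable;
\item[(b)] $\tau(k,\alpha)\le\tau(k,\pi)$, which tends to $0$ as $k\to0$;
\item[(c)] $\alpha-\tau(k,\alpha)\le\pi-\tau(k,\pi)$, which tends to $0$ as
$k\to+\infty$.
\end{enumerate}

\subsection{Comparison and compactness}

We write $\alpha_v^f(\vec k)$ for the angle \eqref{eq:alpha} at the vertex $v$
of the face $f$.

\begin{lemma}\label{lem:basic}
The map $\hP$ is continuous on $\Ok$ and smooth on each stratum. It sends
$\partial^I\Omega_k$ into $\partial_0^I\Omega_T$ for every $I\subset V$.
\end{lemma}

\begin{proof}
Each $T_v^f$ is smooth and positive where $k_v>0$, and it vanishes where
$k_v=0$. By (b), it is continuous at the latter points too. By (a) and
\eqref{eq:sum}, $\sum_{v\in f}T_v^f<\pi$ for every face $f$. Summing over
$f\in F_A$ gives $\sum_{v\in A}T_v<\pi|F_A|$ for every non-empty $A\subset V$.
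\end{proof}

\begin{lemma}[Comparison principle]\label{lem:comp}
Let $\vec k,\vec k'\in\Ok$, $v\in V$ and $\lambda\ge1$. If
$\vec k\le\lambda\vec k'$ and $k_v=\lambda k'_v$, then
$T_v(\vec k)\ge T_v(\vec k')$. The inequality is strict if $\lambda>1$ and
$k_v>0$.
\end{lemma}

\begin{proof}
If $k_v=0$, both sides vanish. Otherwise $k_u/k_v\le k'_u/k'_v$ for all $u$, so
$\alpha_v^f(\vec k)\ge\alpha_v^f(\vec k')>0$ for all $f\ni v$ by
\eqref{eq:alpha}. Also $k_v\ge k_v'$, strictly if $\lambda>1$. Now apply (a).
\end{proof}

\begin{lemma}\label{lem:compact}
For every $\vec T^*\in\OT$, the set
$P(\vec T^*):=\{\vec k\in\Ok\mid\hP(\vec k)\le\vec T^*\}$ is compact.
\end{lemma}

\begin{proof}
The set is closed by continuity. If it is unbounded, it contains a sequence
along which $k_v\to+\infty$ for all $v$ in some non-empty $A\subset V$, while
the other coordinates stay bounded.

Let $f\in F_A$, and pick $w\in f\cap A$. For $u\in f\setminus A$,
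\eqref{eq:alpha} gives $\sin^2(\alpha_u^f/2)\le k_u/(k_u+k_w)\to0$. Thus
$\sum_{v\in f\cap A}\alpha_v^f\to\pi$ by \eqref{eq:sum}, and so
$\sum_{v\in f\cap A}T_v^f\to\pi$ by (c). Summing over $f\in F_A$, we get
\[
\pi|F_A|=\lim\sum_{v\in A}T_v(\vec k)\le\sum_{v\in A}T_v^* ,
\]
which contradicts $\vec T^*\in\OT$.
\end{proof}

\subsection{Global homeomorphism}

\begin{proof}[Proof of Theorem \ref{thm:homeo}]
By Lemma \ref{lem:basic}, it is enough to show that $\hP:\Ok\to\OT$ is a
bijection with continuous inverse.

\emph{Injectivity.} Suppose $\hP(\vec k)=\hP(\vec k')$ with
$\vec k\ne\vec k'$. Both vectors lie in the same stratum $\partial^I\Omega_k$.
After exchanging them if necessary, $\lambda:=\max_{v\notin I}k_v/k_v'>1$. At a
vertex $v$ attaining this maximum, Lemma \ref{lem:comp} gives
$T_v(\vec k)>T_v(\vec k')$, a contradiction.

\emph{Surjectivity.} Let $\vec T^*\in\OT$. The compact set $P(\vec T^*)$
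contains $\vec 0$, so it has a point $\vec k$ maximizing $\sum_v k_v$. Suppose
$T_v(\vec k)<T_v^*$ for some $v$, and increase $k_v$ slightly. This inequality
persists by continuity. By Lemma \ref{lem:comp} with $\lambda=1$, no $T_u$ with
$u\ne v$ increases. So the new vector is still in $P(\vec T^*)$, against
maximality. Hence $\hP(\vec k)=\vec T^*$.

\emph{Continuity of the inverse.} Given $\vec T^*\in\OT$, choose
$\varepsilon>0$ with $\vec T^+:=\vec T^*+\varepsilon\vec 1\in\OT$. The map $\hP$
is a continuous bijection from the compact set $P(\vec T^+)$ onto the box
$\{\vec T\mid\vec 0\le\vec T\le\vec T^+\}$. So $\hP^{-1}$ is continuous on this
box, which is a neighborhood of $\vec T^*$ in $\OT$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
The degenerated surfaces are the points of $\partial\Omega_k$, and $\hP$ maps
$\partial\Omega_k$ bijectively onto $\partial_0\Omega_T$ by Theorem
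\ref{thm:homeo}.
\end{proof}

\section{Combinatorial Ricci flow with prescribed total geodesic curvatures}
\label{sec:flow}

We need one fact from calculus.

\begin{lemma}\label{lem:max}
Let $\varepsilon>0$, and let $(g_v)$ be a finite family of $C^1$-functions on
$[0,\infty)$. Suppose that $g_v'(t)\le-\varepsilon$ whenever
$g_v(t)=\max_u g_u(t)\ge0$. Then $g_v(t)\le0$ for all $v$ and all large $t$.
\end{lemma}

\begin{proof}
We may assume the family is non-empty. The function $\mu:=\max_v g_v$ is
continuous, and its right derivative at $t$ is the largest $g_v'(t)$ among the
indices attaining the maximum. This is at most $-\varepsilon$ wherever
$\mu\ge0$. Suppose $\mu(t_1)>0$. Then $\mu>0$ on $[0,t_1]$, since otherwise
$\mu$ would decrease from its last zero before $t_1$ to the positive value
$\mu(t_1)$. Hence $0<\mu(t_1)\le\mu(0)-\varepsilon t_1$, and so
$t_1<\mu(0)/\varepsilon$.
\end{proof}

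\begin{proof}[Proof of Theorem \ref{thm:flow}]
The flow can be written as $(\ln k_v)'=T_v^*-T_v(\vec k)$ for $v\notin J$. By
Lemma \ref{lem:basic}, the right-hand side is a smooth bounded function of
$(\ln k_v)_{v\notin J}$. So the solution is unique and exists for all $t\ge0$.

Let $\varepsilon>0$ be so small that $\vec T^*+\varepsilon\vec 1\in\Omega_T$ and
$\varepsilon<T_v^*$ for all $v\notin I$. By Theorem \ref{thm:homeo}, there are
$\vec a\in\Omega_k$ and $\vec b\in\partial^I\Omega_k$ with
\[
T_v(\vec a)=T_v^*+\varepsilon\quad(v\in V),\qquad
T_v(\vec b)=T_v^*-\varepsilon\quad(v\notin I),
\]
and both tend to $\hP^{-1}(\vec T^*)$ as $\varepsilon\to0$. It therefore
suffices to show that, for each such $\varepsilon$,
\begin{equation}\label{eq:trap}
\vec b\le\vec k(t)\le\vec a\qquad\text{for all large } t .
\end{equation}

For the upper bound, put $g_v:=\ln(k_v/a_v)$ for $v\notin J$. Suppose
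$g_v=\max_u g_u\ge0$ at some time, and let $\lambda:=e^{g_v}$. The coordinates
of $\vec k$ in $J$ vanish, so $\vec k\le\lambda\vec a$, with equality at $v$. By
Lemma \ref{lem:comp},
\[
g_v'=T_v^*-T_v(\vec k)\le T_v^*-T_v(\vec a)=-\varepsilon .
\]

For the lower bound, put $g_v:=\ln(b_v/k_v)$ for $v\notin I$, which is defined
because $J\subset I$. Suppose again that $g_v=\max_u g_u\ge0$, and let
$\lambda:=e^{g_v}$. The coordinates of $\vec b$ in $I$ vanish, so
$\vec b\le\lambda\vec k$, with equality at $v$. By Lemma \ref{lem:comp},
\[
g_v'=T_v(\vec k)-T_v^*\le T_v(\vec b)-T_v^*=-\varepsilon .
\]
Lemma \ref{lem:max}, applied to each of the two families, gives \eqref{eq:trap}.
\end{proof}

\begin{appendices}
\section{Hyperbolic calculations}\label{sec:app}

Here we prove Lemma \ref{lem:config} and Theorem \ref{thm:formula}. Encoding
tangent circles by vectors with a prescribed Gram matrix is a classical device;
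see for instance \cite{LMW}. The distance formula \eqref{eq:chord} is derived in
\cite[Appendix A]{HLTZZ} by a longer computation in the Klein model. Closed
formulas for $T_i$, separately for $k_i>1$, $k_i=1$ and $k_i<1$, are given in
\cite{BHS,HLTZZ}.

\subsection{The hyperboloid model of hyperbolic plane}

Let $\inner{x}{y}=x_1y_1+x_2y_2-x_3y_3$ on $\R^3$, and let
$\HH=\{x\mid\inner{x}{x}=-1,\ x_3>0\}$. Then $\cosh d(x,y)=-\inner{x}{y}$ for
$x,y\in\HH$. A non-zero vector $n$ with $\inner{n}{n}\le0$ is called
\emph{future} if $n_3>0$. In that case $\inner{n}{x}<0$ for all $x\in\HH$.

Let $x(s)$ be a generalized circle of curvature $k$, parametrized by arc length,
and let $\nu(s)$ be the unit normal pointing into its disk. The Frenet equations
are $x''=x+k\nu$ and $\nu'=-kx'$. Hence the vector $m:=\nu+kx$ is constant, and
\begin{equation}\label{eq:m}
\inner{m}{m}=1-k^2,\qquad \inner{m}{x}=-k,\qquad x''=(1-k^2)x+km .
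\end{equation}
The circle is the plane section $\{x\in\HH\mid\inner{m}{x}=-k\}$, and its disk
is given by $\inner{m}{x}>-k$. Conversely, if $\inner{m}{m}=1-k^2$ and this
section is non-empty, then it is a generalized circle of curvature $k$, with
unit normal $m-kx$ at $x$.

\subsection{Three-circle configuration}

Let $m_1,m_2,m_3$ be the vectors of a three-circle configuration, and put
$n_{ij}:=m_i+m_j$. If $k_i+k_j>0$, the two normals at $t_{ij}$ are opposite, so
\begin{equation}\label{eq:t}
n_{ij}=(k_i+k_j)\,t_{ij}.
\end{equation}
If $k_i=k_j=0$, let $n$ be a future light-like vector representing $t_{ij}$. The
unit vectors $m_i,m_j$ are orthogonal to $n$, so $m_j=\pm m_i+cn$ with $c\ne0$.
Since the two half-planes are disjoint, the sign is minus and $c>0$.

In both cases $n_{ij}$ is future and $\inner{n_{ij}}{n_{ij}}=-(k_i+k_j)^2$.
Together with \eqref{eq:m}, this determines the Gram matrix:
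\begin{equation}\label{eq:gram}
\inner{m_i}{m_i}=1-k_i^2,\qquad \inner{m_i}{m_j}=-1-k_ik_j .
\end{equation}
Expanding by \eqref{eq:gram}, we obtain
\begin{equation}\label{eq:nn}
\inner{n_{ij}}{n_{il}}=-2-(k_i+k_j)(k_i+k_l).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:config}]
The matrix \eqref{eq:gram} has determinant $-4(1+k_1k_2+k_2k_3+k_3k_1)$, which
never vanishes on $\R^3_{\ge0}$. At the origin its eigenvalues are $2,2,-1$. So
its signature is always $(2,1)$, and it is the Gram matrix of a basis
$m_1,m_2,m_3$ that is unique up to a Lorentz transformation. For two
configurations of the same curvature, this transformation takes the future
vector $n_{12}$ to a future vector, so it preserves $\HH$. This proves
uniqueness.

For existence, take such a basis and put $n_{ij}:=m_i+m_j\neq0$. Then
$\inner{n_{ij}}{n_{ij}}=-(k_i+k_j)^2\le0$, and the products \eqref{eq:nn} are
negative. So the three vectors $n_{ij}$ are all future, after changing the sign
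of the basis if necessary. Let $C_i:=\{x\in\HH\mid\inner{m_i}{x}=-k_i\}$.

If $k_i+k_j>0$, then \eqref{eq:t} defines a point $t_{ij}\in\HH$. By
\eqref{eq:gram} it lies on $C_i$ and $C_j$, and by \eqref{eq:t} the two normals
there are opposite. If $k_i=k_j=0$, then $n_{ij}$ is light-like and orthogonal
to $m_i$ and $m_j$, so it is a common ideal endpoint of the distinct geodesics
$C_i,C_j$. In both cases $\inner{m_i}{x}+\inner{m_j}{x}\le-(k_i+k_j)$ for all
$x\in\HH$, so the two disks are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
We may assume that $i=1$ and $k:=k_1>0$. Let $x(s)$, $0\le s\le\ell$,
parametrize the arc $C_1\cap\Delta$ from $t_{12}$ to $t_{13}$ by arc length, and
put $h(s):=-\inner{x(s)}{x(0)}-1$. By \eqref{eq:t} and \eqref{eq:nn},
\begin{equation}\label{eq:chord}
h(\ell)=\cosh d(t_{12},t_{13})-1=\frac{2}{(k_1+k_2)(k_1+k_3)}
=\frac{2}{k^2}\sin^2\frac{\alpha_1}{2}.
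\end{equation}
By \eqref{eq:m}, $h''=1+(1-k^2)h$ with $h(0)=h'(0)=0$. Therefore
\[
(h')^2=2h+(1-k^2)h^2 .
\]
Moreover $h'>0$ on $(0,\ell]$. This follows from the differential equation if
$k\le1$, and it holds for $k>1$ because the arc is shorter than a half circle.
Substituting $h=2y^2/k^2$, we find
\[
T_1=k\ell=\int_0^{h(\ell)}\frac{k\,\dd h}{\sqrt{2h+(1-k^2)h^2}}
=\int_0^{\sin(\alpha_1/2)}\frac{2k\,\dd y}{\sqrt{k^2(1-y^2)+y^2}} .
\]
The last integrand is smooth for $k>0$ and $0\le y\le1$. Its upper limit
$k_1/\sqrt{(k_1+k_2)(k_1+k_3)}$ is smooth for $k_1>0$. Hence $T_1$ is smooth on
$\{k_1>0\}$. Finally, the substitution $y=\sin(\varphi/2)$ gives
\eqref{eq:main}.
\end{proof}
\end{appendices}

\end{document}
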